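\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Edge asymptotics at Dini points]{Edge asymptotics at Dini points for weighted Robin equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\operatorname{div}(t^{1-2s}\nabla v)=0$ in a cylinder, with Robin conditions on the base and on the lateral surface. We prove that every nontrivial solution is asymptotic to a nonzero homogeneous polynomial at an edge point, provided that the cross-section satisfies a Dini condition at that point and the two boundary coefficients lie in subcritical Lebesgue spaces. This was known for $C^{1,1}$ cross-sections, a constant lateral coefficient and a weakly differentiable potential. The expansion can fail without the Dini condition and at the critical exponents. We deduce boundary asymptotics for spectral fractional Laplacians, and strong unique continuation from the boundary for the classical Neumann and Robin problems in $C^{1,\mathrm{Dini}}$ domains of any dimension.
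\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$, $n\geq1$, $T>0$, and let $\Omega\subset\R^n$ be a connected open set with Lipschitz boundary. We write $z=(x,t)\in\R^n\times\R$, $\mathcal C_\Omega:=\Omega\times(0,T)$ and $\partial_L\mathcal C_\Omega:=\partial\Omega\times[0,T)$. This paper concerns the problem
\begin{equation}\label{problem}
\begin{cases}
-\operatorname{div}(t^{1-2s}\nabla v)=0&\text{in }\mathcal C_\Omega,\\
\nabla_xv\cdot\nu+\alpha(x)v=0&\text{on }\partial_L\mathcal C_\Omega,\\
-\lim_{t\to0^+}t^{1-2s}\partial_tv=h(x)v&\text{on }\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer normal. The coefficients are real, may change sign, and satisfy
\begin{equation}\label{hyp}
h\in L^p_{\rm loc}(\overline\Omega),\quad p>\max\Big\{1,\frac n{2s}\Big\},\qquad
\alpha\in L^q_{\rm loc}(\partial\Omega),\quad q>\max\{1,n-1\}.
\end{equation}
A function $v\in H^1(\mathcal C_\Omega,t^{1-2s}dz)$ is a weak solution if
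\begin{equation}\label{weak}
\int_{\mathcal C_\Omega}t^{1-2s}\nabla v\cdot\nabla Z\,dz+\int_{\partial_L\mathcal C_\Omega}t^{1-2s}\alpha vZ\,dS=\int_\Omega hvZ\,dx
\end{equation}
for all $Z\in C_c^\infty(\overline\Omega\times[0,T))$, boundary values being understood as traces. We study $v$ near an edge point $z_0=(x_0,0)$, $x_0\in\partial\Omega$.

De Luca, Felli and Vita \cite[Theorem 1.1]{DFV} showed that a nontrivial solution behaves like a nonzero homogeneous polynomial in cones with vertex $z_0$. They assume that $n>2s$, $\Omega$ is of class $C^{1,1}$, $\alpha$ is a nonnegative constant, and $h\in W^{1,p}(\Omega)$. Their proof uses an Almgren monotonicity formula, which requires differentiating $h$ and having Lipschitz coefficients after the boundary is straightened.

The $C^{1,1}$ assumption is present even in the theory of harmonic functions. Under Dirichlet conditions, strong unique continuation from the boundary holds in $C^{1,\mathrm{Dini}}$ domains \cite{AE,KN}, and so does a polynomial expansion \cite{KZ}. Under Neumann conditions, Adolfsson and Escauriaza \cite{AE} need a $C^{1,1}$ boundary, as do the results for Robin conditions in \cite{LW,Li}. In \cite{Li} the Robin coefficient may lie in $L^q$, $q>n-1$. That paper also obtains polynomial blow-up limits along subsequences in $C^1$ domains, but only for solutions already known to have finite vanishing order. Cai, Zhu and Zhuge \cite{CZZ} proved doubling estimates for the Neumann problem in planar $C^{1,\beta}$ domains using stream functions. They point out that no monotonicity formula or Carleman estimate is available below $C^{1,1}$, and leave higher dimensions open.

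We only impose the following condition, at the single point $x_0$.

\begin{definition}\label{d:dini}
We call $x_0\in\partial\Omega$ a \emph{Dini point} if, in suitable orthonormal coordinates $x=(x',x_n)$ centered at $x_0$, the set $\Omega$ coincides near $x_0$ with $\{x_n>g(x')\}$, where $g:\R^{n-1}\to\R$ is Lipschitz, $g(0)=0$, and
\begin{equation}\label{dini}
\int_0^1\frac{\theta(r)}r\,dr<\infty,\qquad\theta(r):=\operatorname*{ess\,sup}_{|x'|<r}|\nabla g(x')|.
\end{equation}
We then write $\mathbf N_0:=-e_n$ for the outer normal at $x_0$.
\end{definition}

All boundary points of a $C^{1,\mathrm{Dini}}$ domain are Dini points. This includes $C^{1,\beta}$ domains for every $\beta>0$, and intervals if $n=1$. Our main result is the following.

\begin{theorem}\label{thm:1}
Let $s\in(0,1)$, $n\geq1$, assume \eqref{hyp}, and let $v$ be a nontrivial weak solution to \eqref{problem}. Let $x_0$ be a Dini point and $z_0=(x_0,0)$. Then there exist $\gamma\in(0,1)$, $m_0\in\N$ (even if $n=1$) and a nonzero homogeneous polynomial $P$ of degree $m_0$ with the following properties. The polynomial $P$ is even across $\{x\cdot\mathbf N_0=0\}$ and $\{t=0\}$, it solves $\operatorname{div}(|t|^{1-2s}\nabla P)=0$, and for every $R>0$
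\begin{equation}\label{conv}
\Big\|\frac{v(z_0+\lambda\,\cdot)}{\lambda^{m_0}}-P\Big\|_{H^1(\mathcal C_\lambda,t^{1-2s}dz)}+
\Big\|\frac{v(z_0+\lambda\,\cdot)}{\lambda^{m_0}}-P\Big\|_{C^{0,\gamma}(\overline{\mathcal C_\lambda})}\to0\quad\text{as }\lambda\to0^+,
\end{equation}
where $\mathcal C_\lambda:=\{z:|z|<R,\ z_0+\lambda z\in\mathcal C_\Omega\}$. In particular, $v(z)=P(z-z_0)+o(|z-z_0|^{m_0})$ as $z\to z_0$ in $\overline{\mathcal C_\Omega}$.
\end{theorem}

This contains \cite[Theorem 1.1]{DFV}, and the convergence now holds up to the lateral surface. The hypotheses are sharp for \eqref{conv}. Remark \ref{r:sharp} gives counterexamples for every non-Dini modulus if $n\geq2$, for $p=n/(2s)$ if $n>2s$, and for $q=n-1$ if $n\geq3$.

Our main application is to the equation
\begin{equation}\label{nonloc}
(-\Delta_{R,\alpha})^su=hu\quad\text{in }\Omega
\end{equation}
for the Robin spectral fractional Laplacian, which is defined in Section \ref{s:frac}. The Neumann case is $\alpha=0$.

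\begin{theorem}\label{thm:2}
Let $\Omega$ be a bounded Lipschitz domain and assume \eqref{hyp}. Suppose that the Robin Laplacian with coefficient $\alpha$ is nonnegative, as happens if $\alpha\geq0$. Let $u\in H^s(\Omega)$ be a nontrivial weak solution to \eqref{nonloc} and $x_0$ a Dini point. Then there exist $\gamma\in(0,1)$, $m_0\in\N$ and a nonzero homogeneous polynomial $\tilde P$ of degree $m_0$, even across $\{x\cdot\mathbf N_0=0\}$, such that for every $R>0$
\[
\Big\|\frac{u(x_0+\lambda\,\cdot)}{\lambda^{m_0}}-\tilde P\Big\|_{H^s(\Omega_\lambda)}+
\Big\|\frac{u(x_0+\lambda\,\cdot)}{\lambda^{m_0}}-\tilde P\Big\|_{C^{0,\gamma}(\overline{\Omega_\lambda})}\to0\quad\text{as }\lambda\to0^+,
\]
where $\Omega_\lambda:=\{x:|x|<R,\ x_0+\lambda x\in\Omega\}$.
\end{theorem}

These expansions give the following unique continuation principles.

\begin{corollary}\label{cor}
Assume \eqref{hyp} and let $x_0$ be a Dini point.
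\begin{itemize}
\item[\rm(i)] A weak solution to \eqref{problem} which is $O(|z-z_0|^k)$ at $z_0$ for all $k\in\N$ vanishes identically.
\item[\rm(ii)] In the setting of Theorem \ref{thm:2}, a weak solution to \eqref{nonloc} which is $O(|x-x_0|^k)$ at $x_0$ for all $k\in\N$ vanishes identically.
\item[\rm(iii)] Let $n\geq2$. Let $u\in H^1(\Omega)$ be a nontrivial harmonic function which weakly satisfies $\partial_\nu u+\alpha u=0$ on a relatively open set $\Gamma_0\subset\partial\Omega$. Then $u$ has finite vanishing order at every Dini point of $\Gamma_0$. If almost all points of $\Gamma_0$ are Dini points, then $\{u=0\}\cap\Gamma_0$ has zero surface measure.
\end{itemize}
\end{corollary}

To our knowledge, for $n\geq3$ statement (iii) is new already for $\alpha=0$ and $C^{1,\beta}$ domains with $\beta<1$. For fractional equations at interior points, asymptotics were obtained in \cite{FF} for differentiable potentials, and unique continuation in \cite{Ru}, where rough potentials require $s\geq1/4$. Prasad \cite{Pr} recently proved interior strong unique continuation for $(-\Delta)^s$ on $\R^n$, $n\geq3$, with potentials in $L^{n/(2s)}_{\rm loc}$. That argument uses Riesz potentials and does not address boundary points or expansions. The Dirichlet spectral fractional Laplacian is treated in \cite{DFS}.

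In place of a monotonicity formula we prove a three-ball inequality in domains with small Lipschitz constant $\theta$ (Theorem \ref{t:three}). At frequency $\tau$ it loses only a factor $\tau^3e^{C\theta\tau}$. To obtain it we cut the domain at a distance of order $1/(\theta\tau)$ from the lateral surface. Inside this layer, every leading error produced by straightening the boundary contains a normal derivative, which allows a perturbation argument. Outside the layer we keep the original coordinates and use a Carleman estimate. The inequality shows that the doubling index at radius $e^{-k}$ is $O(k\log k)$. Infinite order vanishing, on the other hand, forces it to be at least $c/\Theta_k$ for a summable sequence $\Theta_k$. These bounds are incompatible because $\sum 1/(k\log k)=\infty$.

Several ingredients are classical. Half-integer power weights and their convexification are used in \cite{JK,KT}, and Carleman estimates for the extension operator in \cite{Ru}. Weights increasing towards the interior and factorization in the normal variable are standard for smooth boundaries \cite{LR}. The linear term in our weight plays the role of the shifted centers in \cite{AE,KN}.

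\subsection*{Notation}
We let $0\in\N$ and write
\begin{itemize}
\item $a:=1-2s$, $b:=n-2s>-1$, $d\mu:=t^adz$, $\cL:=\Delta+\frac at\partial_t$, $\partial_n:=\partial_{x_n}$, $y:=\log|z|$;
\item $B_r:=\{|z|<r\}$, $Q:=\{x_n>0,\,t>0\}$, $Q_r:=Q\cap B_r$, $\mathbb S:=Q\cap\partial B_1$;
\item $[U]:=(|\nabla U|^2+\tau^2|U|^2)^{1/2}$, once a parameter $\tau$ is given.
\end{itemize}
Spaces on subsets of $\{t>0\}$ carry the weight $t^a$, and $\|\cdot\|$ is the $L^2$ norm on the set under consideration.

\section{Straightening of the boundary and Neumann eigenvalues on the quarter-sphere}

\subsection{Scaling and straightening}
We use the coordinates of Definition \ref{d:dini} and set $D:=\{x_n>g(x'),\,t>0\}$. Let $\m$ be the signed measure equal to $h\,dx$ on the base and to $-\alpha t^adS$ on the lateral surface. By density, \eqref{weak} gives
\begin{equation}\label{eq}
\int_D\nabla v\cdot\nabla Z\,d\mu=\int vZ\,d\m
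\end{equation}
for all $Z\in H^1(D)$ supported near $0$. For small $r$, the function $v_r:=v(r\,\cdot)$ solves the same equation in $B_4$ with data $g_r:=g(r\,\cdot)/r$, $r^{2s}h(r\,\cdot)$ and $r\alpha(r\,\cdot)$. We denote the corresponding domain and measure by $D_r$ and $\m_r$.

The map $\Psi_r(z):=(x',x_n+g_r(x'),t)$ sends $Q$ onto $D_r$, preserves $\mu$, and tends to the identity in $W^{1,\infty}_{\rm loc}$ as $r\to0$. The functions $w_r:=v_r\circ\Psi_r$ satisfy $w_{\sigma r}=w_r(\sigma\,\cdot)$ and
\begin{equation}\label{flat}
\int_QA_r\nabla w_r\cdot\nabla Z\,d\mu=\int w_rZ\,d\tilde\m_r,\qquad|A_r-\mathrm{Id}|\leq C\theta(r)\ \text{ in }Q_1,
\end{equation}
for $Z\in H^1(Q)$ vanishing outside $B_1$. Here $\tilde\m_r$ is the pull-back of $\m_r$.

Let $\kappa:=\min\{2s-\frac np,1-\frac{n-1}q\}>0$. On bounded sets, the $L^p$ and $L^q$ norms of the rescaled coefficients are $O(r^\kappa)$. Functions in $H^1(Q_R)$ extend to $H^1(Q)$ by inversion and a cut-off. Their traces on the base lie in $H^s\subset L^{2p/(p-1)}$, and on each slice $\{t=\text{const}\}$ the usual trace operator maps $H^1$ into $L^{2q/(q-1)}$. H\"older's inequality therefore gives
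\begin{equation}\label{form}
\int_{B_R}|UZ|\,d|\tilde\m_r|\leq C_Rr^\kappa\|U\|_{H^1(Q_R)}\|Z\|_{H^1(Q_R)}.
\end{equation}
All errors will be measured by the nondecreasing function
\begin{equation}\label{Theta}
\Theta(r):=\theta(4r)+r^{\kappa/8},\qquad\text{which satisfies}\quad\int_0^1\frac{\Theta(r)}r\,dr<\infty.
\end{equation}

\begin{lemma}\label{l:holder}
There exist $\gamma_0\in(0,1)$ and $C>0$ such that $\|w_r\|_{C^{0,\gamma_0}(\overline{Q_{1/2}})}\leq C\|w_r\|_{H^1(Q_1)}$ for small $r$.
\end{lemma}

\begin{proof}
Even reflection in $x_n$ and $t$ gives an equation in $B_1$ with the $A_2$ weight $|t|^a$ and a bounded elliptic matrix. Rescaling the proof of \eqref{form} shows that $\int|UZ|\,d|\tilde\m_r|\leq C\varrho^\kappa\|\nabla U\|\|\nabla Z\|$ if $U,Z$ are supported in a ball of radius $\varrho$ contained in $B_1$.

Fix $z\in B_{1/2}$. For $\varrho\leq1/4$, let $I(\varrho)$ be the absolute value of the weighted mean of $w_r$ on $B_\varrho(z)$, and let $O(\varrho)^2$ be the weighted mean of $\varrho^2|\nabla w_r|^2$ there. Compare $w_r$ in $B_{\varrho/2}(z)$ with the solution of the homogeneous equation having the same boundary values. The H\"older, Caccioppoli and Poincar\'e inequalities for $A_2$ weights \cite{FKS} give, for a fixed small $\sigma$,
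\[
O(\sigma\varrho)\leq\tfrac14O(\varrho)+C\varrho^\kappa\big(O(\varrho)+I(\varrho)\big),\qquad I(\sigma\varrho)\leq I(\varrho)+C_1O(\varrho).
\]
Thus $I+2C_1O$ grows at most by a factor $1+C\varrho^\kappa$ at each step, and stays below $C\|w_r\|_{H^1(Q_1)}$. The first inequality then yields $O(\varrho)\leq C\varrho^{\gamma_0}\|w_r\|_{H^1(Q_1)}$. Campanato's criterion concludes the proof.
\end{proof}

\subsection{The spherical eigenvalue problem}
Let $\mathcal A$ be the self-adjoint operator on $L^2(\mathbb S)$ associated with the form $\int_{\mathbb S}t^a|\nabla_{\mathbb S}Y|^2dS$ on $H^1(\mathbb S)$. Let $\mathcal P_m$ be the space of homogeneous polynomials of degree $m$ which are even in $x_n$ and $t$ and are annihilated by $\cL$. Let $\mathcal H$ be the space of those $W\in H^1(Q_1)$ with $\int_{Q_1}\nabla W\cdot\nabla Z\,d\mu=0$ for all $Z\in H^1(Q_1)$ vanishing on $\mathbb S$. The next lemma is essentially known, compare \cite[Section 3]{DFV}. We include a proof which does not need $n>2s$.

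\begin{lemma}\label{l:spec}
The space $L^2(\mathbb S)$ is the orthogonal sum of the spaces $\mathcal P_m|_{\mathbb S}$, on which $\mathcal A=m(m+b)$. The space $\mathcal H$ is the orthogonal sum of the spaces $\mathcal P_m$ in $H^1(Q_1)$.
\end{lemma}

\begin{proof}
By Green's formula, $\mathcal A=m(m+b)$ on $\mathcal P_m|_{\mathbb S}$, and these numbers are distinct. Let $\mathcal E_m$ consist of all homogeneous polynomials of degree $m$ which are even in $x_n$ and $t$. Since $\cL\mathcal E_m\subset\mathcal E_{m-2}$, we have $\dim\mathcal P_m\geq\dim\mathcal E_m-\dim\mathcal E_{m-2}$. Hence $\mathcal E_m|_{\mathbb S}=\bigoplus_j\mathcal P_{m-2j}|_{\mathbb S}$, and the first claim follows from the Stone--Weierstrass theorem.

The spaces $\mathcal P_m\subset\mathcal H$ are therefore mutually orthogonal. Let $W\in\mathcal H$ and $P\in\mathcal P_m$. The projection of $W$ on the angular mode $P|_{\mathbb S}$ again lies in $\mathcal H$. By uniqueness for the Dirichlet problem it is a multiple of $P$. Hence $W=0$ if $W$ is orthogonal to every $\mathcal P_m$.
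\end{proof}

If $U=e^{\tau y}V$ and $Z=e^{-(\tau+b)y}\zeta$, then in the coordinates $(y,z/|z|)$
\begin{equation}\label{cyl}
\nabla U\cdot\nabla Z\,d\mu=\big\{(V_y+\tau V)(\zeta_y-(\tau+b)\zeta)+\nabla_{\mathbb S}V\cdot\nabla_{\mathbb S}\zeta\big\}\,(t/|z|)^a\,dy\,dS.
\end{equation}
On $\R\times\mathbb S$, the Fourier transform in $y$ turns this form into the operator $\mathcal A-\Lambda_\xi$, where $\Lambda_\xi:=(\tau+i\xi)(\tau+b+i\xi)$. For $\tau\in\N+\frac12$ with $\tau\geq n+2$, and all $m\in\N$, $\xi\in\R$,
\begin{equation}\label{gap}
|m(m+b)-\Lambda_\xi|=|m-\tau-i\xi|\,|m+\tau+b+i\xi|\geq c\,\tau^{-1}(m^2+\xi^2+\tau^2).
\end{equation}

\section{Carleman estimates and a three-ball inequality}

In this section $\theta>0$ is a number, $g:\R^{n-1}\to\R$ is any Lipschitz function with $g(0)=0$ and $|\nabla g|\leq\theta$, and $D=\{x_n>g(x'),\,t>0\}$. The measure $\m$ is of the type considered above and satisfies
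\begin{equation}\label{small}
\int|UZ|\,d|\m|\leq\theta^7\|U\|_{H^1(D)}\|Z\|_{H^1(D)}.
\end{equation}
Constants $c,C$ depend only on $n$ and $s$.

\begin{theorem}\label{t:three}
There exist $\theta_0,C>0$ with the following property. Let $\theta\leq\theta_0$, let $u\in H^1(D\cap B_3)$ satisfy \eqref{eq} for test functions supported in $B_3$, and set
\begin{equation}\label{M}
M(r):=\bigg(\int_{D\cap B_r}(r^2|\nabla u|^2+u^2)\,d\mu\bigg)^{1/2}.
\end{equation}
Then, for all $\tau\geq1$,
\[
M(1)\leq C\tau^3e^{C\theta\tau}\big(e^{-\tau}M(e)+e^{\tau}M(1/e)\big).
\]
\end{theorem}

The proof involves a frequency $\tau$, a layer thickness $\ell$, and a small constant $\e$, subject to
\begin{equation}\label{param}
\tau\in\N+\tfrac12,\qquad\ell\leq\e,\qquad\delta:=\frac1{\tau\ell}\leq\e,\qquad\theta\leq\e\delta.
\end{equation}
In the next two subsections $\e$ is any sufficiently small number, depending on $n$ and $s$. We set
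\[
\cD U:=|\partial_nU|+\delta[U],\qquad\phi_0:=-\tau y+y^2/\ell.
\]

\subsection{An estimate in a flat layer}
We write $(x',t)=e^y\omega\cos\vartheta$ and $x_n=e^y\sin\vartheta$. Here $|\vartheta|<\pi/2$, and $\omega=(\omega',\omega_t)$ lies in the half-sphere $\Sigma:=\{|\omega|=1,\ \omega_t>0\}$, which has the measure $d\omega:=\omega_t^adS$. The weighted measure on the unit sphere becomes $\cos^b\vartheta\,d\vartheta\,d\omega$. As in Lemma \ref{l:spec}, $L^2(\Sigma)$ has an orthonormal basis of Neumann eigenfunctions $Y_j$, with eigenvalues $\beta_j\geq0$. If $n=1$, then $\Sigma$ is a point and the only eigenvalue is $0$.

Let $L:=200\ell$ and $\mathcal Y:=\R\times\Sigma\times(0,L)$, with variables $(y,\omega,\sigma)$ and with the product metric and measure. With $\mathsf c(\sigma):=\cos^b\sigma$, the form \eqref{cyl} on a flat layer is
\[
\mathcal B_0(V,\zeta):=\int_{\mathcal Y}\mathsf c\,\Big\{(V_y+\tau V)(\zeta_y-(\tau+b)\zeta)+V_\sigma\zeta_\sigma+\frac{\nabla_\omega V\cdot\nabla_\omega\zeta}{\cos^2\sigma}\Big\}.
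\]
We expand in the modes $e^{i\xi y}Y_j$ and write $V=V^\flat+V^\sharp$, where $V^\flat$ contains the \emph{low} modes, those with $\xi^2+\beta_j\leq8\tau^2$. Let
\[
X(V):=\|V_\sigma\|+\tau\ell\|V\|+\|[V^\sharp]\|.
\]
If $V$ vanishes for $\sigma\geq L/2$, then $\delta\tau\|V\|=\ell^{-1}\|V\|\leq C\|V_\sigma\|$, and hence
\begin{equation}\label{Xcontrols}
(\delta+\ell)\|[V]\|\leq CX(V).
\end{equation}

\begin{lemma}\label{l:flatlayer}
Let $V\in H^1(\mathcal Y)$ and $H,H_\sigma\in L^2(\mathcal Y)$, with $V=H=0$ for $\sigma\geq L/2$. If
\[
\Big|\mathcal B_0(V,\zeta)-\int_{\mathcal Y}H\zeta_\sigma\Big|\leq\Gamma\|[\zeta]\|\quad\text{for all }\zeta\in H^1(\mathcal Y),
\]
then $X(V)\leq C(\tau\ell\,\Gamma+\ell\|H_\sigma\|+\tau\ell^2\|H\|)$.
\end{lemma}

\begin{proof}
Note that $\|H\|\leq L\|H_\sigma\|$ and $\tau\ell\geq1$. Since $\mathcal B_0(V,V^\sharp)=\mathcal B_0(V^\sharp,V^\sharp)\geq c\|[V^\sharp]\|^2$, we have $\|[V^\sharp]\|\leq C(\Gamma+\|H\|)$. This settles the high modes.

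If $\zeta=\zeta^\flat$, then $\|[\zeta]\|\leq C(\|\zeta_\sigma\|+\tau\|\zeta\|)$. On such functions the functional in the statement thus equals $\int(F\zeta_\sigma+f\zeta)$, with $\|F\|+\tau^{-1}\|f\|\leq C\Gamma$. For almost every low mode $(\xi,j)$, the coefficients of $V,H,F,f$, denoted by the same letters, satisfy
\begin{equation}\label{ode}
\int_0^L\mathsf c\,(V'\zeta'+\mathsf qV\zeta)=\int_0^L\big((F+H)\zeta'+f\zeta\big)\quad\text{for all }\zeta\in H^1(0,L),
\end{equation}
where $\mathsf q:=\beta_j\cos^{-2}\sigma-\Lambda_\xi$. On $[0,2L]$ we have $|\mathsf q|\leq C\tau^2$ and $|\mathsf q'|\leq C\tau^2\ell$, and $\operatorname{Im}\mathsf q$ is constant. By Plancherel's theorem it suffices to prove that
\begin{equation}\label{odeest}
\|V'\|+\tau\ell\|V\|\leq C\big(\tau\ell\|F\|+\ell\|f\|+\ell\|H'\|+\tau\ell^2\|H\|\big).
\end{equation}
Let $C_0$ be a large constant.

\emph{Case 1: $|\mathsf q(0)|\geq C_0\tau^2\ell^2$.} Then $|\mathsf q|\geq\frac12C_0\tau^2\ell^2$ on $[0,L]$. As $\mathsf q$ runs along a horizontal segment avoiding $0$, it has a $C^1$ square root $\lambda$ with $\operatorname{Re}\lambda\geq0$. Moreover
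\begin{equation}\label{slow}
\tau\ell\leq|\lambda|\leq C\tau,\qquad\int_0^L\frac{|(\mathsf c\lambda)'|}{|\mathsf c\lambda|}\leq C(\ell^2+C_0^{-1}).
\end{equation}
By \eqref{ode}, the function $\mathsf p:=\mathsf cV'-F$ satisfies $\mathsf p'=\mathsf c\mathsf qV-f+H'$, $\mathsf p(0)=H(0)$ and $\mathsf p(L)=0$. Hence $\mathsf p_\pm:=\mathsf p\pm\mathsf c\lambda V$ solve
\[
\mathsf p_\pm'=\pm\lambda\mathsf p_\pm-f+H'\pm\lambda F\pm(\mathsf c\lambda)'V,\qquad\mathsf p_+(L)=0,\quad\mathsf p_-(0)=2H(0)-\mathsf p_+(0).
\]
We integrate the equation for $\mathsf p_+$ backwards from $L$, and the one for $\mathsf p_-$ forwards from $0$. Both propagators have modulus at most $1$, and $|H(0)|\leq\int|H'|$. Therefore
\[
\sup\big(|\mathsf p|+|\mathsf c\lambda V|\big)\leq C\int_0^L\big(|f|+|H'|+\tau|F|+|(\mathsf c\lambda)'V|\big).
\]
By \eqref{slow}, the last term is absorbed once $C_0$ is fixed large and $\e$ is small. The Cauchy--Schwarz inequality then gives \eqref{odeest}.

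\emph{Case 2: $|\mathsf q(0)|<C_0\tau^2\ell^2$.} Now $|\mathsf q|\leq C\tau^2\ell^2$ on $[0,2L]$. We regard $\overline VY_j$ as a function on $\mathbb S$, and let $\zeta$ be the $Y_j$-coefficient of $(\mathcal A-\Lambda_\xi)^{-1}(\overline VY_j)$. By \eqref{gap}, $\|\zeta\|_{L^2(0,2L)}\leq C\tau^{-1}\|V\|$. Also
\[
\int_0^{2L}\mathsf c\,(\zeta'\eta'+\mathsf q\zeta\eta)=\int_0^{2L}\mathsf c\,\overline V\eta\quad\text{for all }\eta\in H^1(0,2L)\text{ with }\eta(2L)=0.
\]
Take $\eta=\chi^2\overline\zeta$, where $\chi=1$ on $[0,L]$, $\chi(2L)=0$ and $|\chi'|\leq1/L$. Since $\tau^{-1}=\ell\delta$, we get
\[
\|\zeta'\|^2_{L^2(0,L)}\leq C(\tau^2\ell^2+\ell^{-2})\tau^{-2}\|V\|^2+C\tau^{-1}\|V\|^2\leq C(\ell+\delta)^2\|V\|^2.
\]
Taking instead $\eta=V$ and using \eqref{ode}, we find $\int\mathsf c|V|^2=\int((F+H)\zeta'+f\zeta)$. Hence
\[
\tau\ell\|V\|\leq C\big((1+\tau\ell^2)\|F+H\|+\ell\|f\|\big).
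\]
Finally, testing \eqref{ode} with $\overline V$ gives $\|V'\|\leq C(\tau\ell\|V\|+\|F+H\|+\ell\|f\|)$. Since $1+\tau\ell^2\leq2\tau\ell$, estimate \eqref{odeest} follows.
\end{proof}

\subsection{An estimate in a Lipschitz layer}

\begin{proposition}\label{p:layer}
Let $\varphi=\phi_0+\psi$, where $\psi$ is Lipschitz and $|\nabla\psi|\leq\sqrt\e\,\delta^2\tau$. Let $U\in H^1(D)$ vanish outside $\{|y|\leq2,\ x_n-g(x')\leq5\ell\}$. Suppose that
\[
\Big|\int_D\nabla U\cdot\nabla Z\,d\mu-\int UZ\,d\m\Big|\leq\Gamma\|e^{-\varphi}[Z]\|
\]
for all $Z\in H^1(D)$ vanishing for $|y|\geq3$. Then $\|e^\varphi\cD U\|\leq C\tau\ell\,\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\m=0$, and $\varphi$ replaced by $-\tau y$.} Consider
\[
\Phi(y,\omega,\vartheta):=e^{-y}(x_n-g(x'))=\sin\vartheta-e^{-y}g(e^y\omega'\cos\vartheta).
\]
This function differs from $\sin\vartheta$ by at most $\theta$, is $C\theta$-Lipschitz in $(y,\omega)$, and has slope at least $1/2$ in $\vartheta$ for $|\vartheta|\leq\pi/4$. Hence $D=\{\vartheta>G(y,\omega)\}$, with $|G|+|\nabla G|\leq C\theta$ on $\R\times\Sigma$. Put $\sigma:=\vartheta-G$. Then $\sigma\leq10e^2\ell<L/2$ on the support of $U$, so $V:=e^{-\tau y}U$ is a function on $\mathcal Y$.

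In these variables, \eqref{cyl} gives a form $\mathcal B$. It is obtained from $\mathcal B_0$ by replacing $\partial_y$, $\nabla_\omega$ and $\cos\sigma$ with $\partial_y-G_y\partial_\sigma$, $\nabla_\omega-\nabla_\omega G\,\partial_\sigma$ and $\cos(\sigma+G)$. Multiplying $\zeta$ by a cut-off which equals $1$ on $\{|y|\leq2,\ \sigma\leq L/2\}$ and has gradient $O(\tau)$, we see from the hypothesis that
\[
|\mathcal B(V,\zeta)|\leq C\Gamma\|[\zeta]\|\quad\text{for all }\zeta\in H^1(\mathcal Y).
\]
For each fixed exponent $k$ we have $\cos^k(\sigma+G)-\cos^k\sigma=O(\theta(\ell+\theta))$ and $\cos^k(\sigma+G)=1+O(\ell+\theta)$. Setting $\mathcal TV:=G_y(V_y+\tau V)+\nabla_\omega G\cdot\nabla_\omega V$ and using \eqref{Xcontrols}, we obtain
\[
\Big|\mathcal B(V,\zeta)-\mathcal B_0(V,\zeta)+\int_{\mathcal Y}(\mathcal TV)\zeta_\sigma\Big|\leq C\theta\big(\|V_\sigma\|+(\ell+\theta)\|[V]\|\big)\|[\zeta]\|\leq C\theta X(V)\|[\zeta]\|.
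\]
Moreover $\|\mathcal TV^\sharp\|\leq C\theta X(V)$. Since $G$ does not depend on $\sigma$, the function $H:=\mathcal TV^\flat$ satisfies
\[
\|H\|\leq C\theta\tau\|V\|,\qquad\|H_\sigma\|\leq C\theta\tau\|V_\sigma\|.
\]
Lemma \ref{l:flatlayer} now gives $X(V)\leq C\tau\ell\,\Gamma+C\theta\tau\ell\,X(V)$. The last term is absorbed, because $\theta\tau\ell\leq\e$. Finally, $\partial_n=e^{-y}(\sin\vartheta\,\partial_y+\cos\vartheta\,\partial_\vartheta)$ in the coordinates $(y,\omega,\vartheta)$, so that
\[
\|e^{-\tau y}\cD U\|\leq C\big(\|V_\sigma\|+(\delta+\ell)\|[V]\|\big)\leq CX(V)\leq C\tau\ell\,\Gamma.
\]

\emph{Step 2: $\m=0$ and $\varphi=\phi_0$.} By the Riesz theorem, the functional in the hypothesis equals $\int_D\mathbf F\cdot(\nabla Z,\tau Z)\,d\mu$, with $\mathbf F$ supported in $\{|y|\leq3\}$ and $\|e^{\phi_0}\mathbf F\|\leq\Gamma$. For integers $|j|\leq\tau/2$, the pair $(\tau+j,\ell)$ satisfies \eqref{param} with $2\e$ in place of $\e$. Step 1 gives
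\[
\|e^{-(\tau+j)y}\cD U\|^2\leq C\tau^2\ell^2\|e^{-(\tau+j)y}\mathbf F\|^2.
\]
We multiply by $e^{-\ell j^2/2}$ and sum over $j$. This proves the claim, because for $|y|\leq3$ the sum
\[
\sum_{|j|\leq\tau/2}e^{-2jy-\ell j^2/2}=e^{2y^2/\ell}\sum_{|j|\leq\tau/2}e^{-\frac\ell2(j+2y/\ell)^2}
\]
is comparable to $\ell^{-1/2}e^{2y^2/\ell}$. Here we used $|2y/\ell|+\ell^{-1/2}\leq7\delta\tau\leq\tau/2$.

\emph{Step 3: the general case.} Let $\tilde U:=e^\psi U$ and $\tilde Z:=e^{-\psi}Z$. Then $\cD\tilde U$ is comparable to $e^\psi\cD U$, $[\tilde Z]$ is comparable to $e^{-\psi}[Z]$, and
\[
|\nabla\tilde U\cdot\nabla\tilde Z-\nabla U\cdot\nabla Z|\leq C\sqrt\e\,\delta^2[\tilde U][\tilde Z].
\]
By \eqref{small}, $|\int UZ\,d\m|\leq C\theta^7\|e^{\phi_0}[\tilde U]\|\,\|e^{-\phi_0}[\tilde Z]\|$. Step 2 applied to $\tilde U$ yields
\[
\|e^{\phi_0}\cD\tilde U\|\leq C\tau\ell\,\Gamma+C\sqrt\e\,\delta\|e^{\phi_0}[\tilde U]\|,
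\]
and the last term is absorbed.
\end{proof}

\subsection{A Carleman estimate away from the lateral surface}
Let $g_*$ be the mollification of $g$ at scale $\ell/\delta$, and let $\rho:=x_n-g_*(x')$. Then
\begin{equation}\label{rho}
|g-g_*|\leq\e\ell,\qquad|\nabla\rho-e_n|\leq\theta,\qquad|\nabla^j\rho|\leq C\theta(\delta/\ell)^{j-1}\quad(j=2,3,4).
\end{equation}
Given $K\geq1$, we put $\ell_1:=\ell/\delta^2=1/(\delta^3\tau)$, $E:=e^{-\rho/\ell}$, $J:=(1+t^2/\ell_1^2)^{-3/2}$, and
\begin{gather*}
\psi_1:=\frac{Kx_n}\ell+E,\qquad\psi_2:=K\Big(1+\frac{t^2}{\ell_1^2}\Big)^{1/2},\qquad\phi:=\phi_0+\psi_1+\psi_2,\\
\mathsf w:=\big(\ell^{-1}+\delta^2\ell^{-2}E+\delta^{12}\tau^2J\big)^{1/2}.
\end{gather*}
The term $\psi_1$ produces a gain near the lateral surface. The term $\psi_2$ produces a gain near the base, which absorbs the potential $h$. It is essential that the constant $C$ below does not depend on $K$.

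\begin{proposition}\label{p:carleman}
There exist $K_0$ and $C$ such that the following holds for $K\geq K_0$ and $\e$ sufficiently small, depending on $n$, $s$ and $K$. Let $U\in H^1(D)$ and $f\in L^2(D)$ vanish outside $\{|y|\leq2,\ \rho\geq\ell\}$, and suppose that
\[
\int_D\nabla U\cdot\nabla Z\,d\mu=\int UZ\,d\m+\int_DfZ\,d\mu\quad\text{for all }Z\in H^1(D).
\]
Then
\begin{equation}\label{carleman}
\|\mathsf we^\phi[U]\|+\ell^{-1}\|E^{1/2}e^\phi\partial_nU\|\leq C\|e^\phi f\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal O:=\{|y|<3,\ \rho>\ell/2,\ t\geq0\}$. This set does not meet the lateral surface. On $\mathcal O$ we have $|\nabla(\psi_1+\psi_2)|\leq CK/\ell=CK\delta\tau$. So for small $\e$ we have $|\nabla\phi|\leq C\tau$ and $|\phi_r|\geq c\tau$, where the subscript $r$ denotes the radial derivative.

\emph{Step 1.} We first prove \eqref{carleman} when $U$ is smooth, even in $t$, compactly supported in $\mathcal O$, and $f=-\cL U$. With $V:=e^\phi U$ we have $e^\phi\cL U=SV+S_1V$, where $S:=\cL+|\nabla\phi|^2$ and $S_1:=-2\nabla\phi\cdot\nabla-\cL\phi$. We integrate by parts with respect to $\mu$. All functions are even in $t$, so no boundary terms appear, and
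\begin{equation}\label{virial}
\|e^\phi f\|^2\geq\|SV\|^2+2(SV,S_1V)=\|SV\|^2+I(\phi_0)+I(\psi_1)+I(\psi_2),
\end{equation}
where
\[
I(\psi):=\int\big(4\nabla^2\psi(\nabla V,\nabla V)+4\nabla^2\psi(\nabla\phi,\nabla\phi)V^2-(\cL^2\psi)V^2\big)\,d\mu.
\]

\emph{The term $I(\phi_0)$.} Let dots denote derivatives in $y$. Thus $\dot\phi_0=-\tau(1+O(\delta))$ and $\ddot\phi_0=2/\ell$. Put $\mathsf b:=\dot\phi_0/|z|^2$. Then
\begin{align*}
\nabla^2\phi_0(\nabla V,\nabla V)+\nabla^2\phi_0(\nabla\phi,\nabla\phi)V^2={}&\mathsf b\,(|\nabla V|^2-|\nabla\phi|^2V^2)+|z|^{-2}(\ddot\phi_0-2\dot\phi_0)V_r^2\\
&+\big(|z|^{-2}\ddot\phi_0\phi_r^2+2\mathsf b\,(|\nabla\phi|^2-\phi_r^2)\big)V^2.
\end{align*}
The first term on the right integrates to $-(SV,\mathsf bV)+\frac12\int(\cL\mathsf b)V^2d\mu$. The second is nonnegative. The third is at least $(c-CK^2\delta)\tau^2\ell^{-1}V^2$. Since $|\mathsf b|+|\cL\mathsf b|+|\cL^2\phi_0|\leq C\tau$, for small $\e$ we get
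\begin{equation}\label{I0}
I(\phi_0)\geq c\,\tau^2\ell^{-1}\|V\|^2-\tfrac12\|SV\|^2.
\end{equation}

\emph{The term $I(\psi_1)$.} By \eqref{rho},
\[
\nabla^2\psi_1\geq\ell^{-2}E\,(\nabla\rho\otimes\nabla\rho-C\e\delta^2\,\mathrm{Id}),\qquad|\cL^2\psi_1|\leq C\ell^{-4}E.
\]
Write $\partial_\rho:=\nabla\rho\cdot\nabla$. We have $\partial_\rho\phi=\mathsf b\,z\cdot\nabla\rho+(K-E|\nabla\rho|^2)/\ell$. On $\mathcal O$ we also have $|z\cdot\nabla\rho|\leq C(\rho+\theta)$, and $\tau\theta\leq1/\ell$. Hence $(\partial_\rho\phi)^2\geq K^2/(4\ell^2)-C\tau^2\rho^2$ if $K_0$ is large. Next, $e^{2\phi}(\partial_\rho U)^2\leq2(\partial_\rho V)^2+2(\partial_\rho\phi)^2V^2$ and $\ell^{-2}E\rho^2\leq C$. Increasing $K_0$, we obtain
\begin{equation}\label{I1}
I(\psi_1)\geq\ell^{-2}\|E^{1/2}e^\phi\partial_\rho U\|^2+\ell^{-4}\|E^{1/2}V\|^2-C\e\|\mathsf w[V]\|^2-C\tau^2\|V\|^2.
\end{equation}

\emph{The term $I(\psi_2)$.} Let $\varsigma:=t^2/(\ell_1^2+t^2)$. Direct computation gives $\psi_2''=K\ell_1^{-2}J$, $(\psi_2')^2=K^2\ell_1^{-2}\varsigma$, $|\cL^2\psi_2|\leq CK\ell_1^{-4}J$, and
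\[
t^{-a}(t^aJ\psi_2')'=K\ell_1^{-2}J\sqrt{1-\varsigma}\,(1+a-4\varsigma)\geq K\ell_1^{-2}J(1+a-6\varsigma).
\]
We multiply the inequality $V_t^2+(\psi_2')^2V^2\geq-\psi_2'\,\partial_t(V^2)$ by $J$ and integrate by parts. For $K\geq6$ this yields
\[
\int J\big(V_t^2+2(\psi_2')^2V^2\big)\,d\mu\geq(1+a)K\ell_1^{-2}\int JV^2d\mu.
\]
Since $\phi_t=\psi_2'+\mathsf bt$, we have $4\phi_t^2\geq2(\psi_2')^2-C\tau^2t^2$. Also $\ell_1^{-2}Jt^2\leq1$ and $1+a>0$. So for large $K_0$
\begin{equation}\label{I2}
I(\psi_2)\geq\ell_1^{-4}\|J^{1/2}V\|^2-CK\tau^2\|V\|^2.
\end{equation}

Now $\tau^2\mathsf w^2=\tau^2\ell^{-1}+\ell^{-4}E+\ell_1^{-4}J$. As $K\ell$ is small, \eqref{virial}--\eqref{I2} give
\[
\|e^\phi f\|^2\geq\tfrac12\|SV\|^2+c\,\tau^2\|\mathsf wV\|^2+\ell^{-2}\|E^{1/2}e^\phi\partial_\rho U\|^2-C\e\|\mathsf w[V]\|^2.
\]
We have $\mathsf w\leq C\tau$ and $|\nabla\mathsf w|\leq C\tau\mathsf w$. Pairing $SV$ with $\mathsf w^2V$ therefore gives
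\[
\|\mathsf w\nabla V\|^2\leq C\|SV\|^2+C\tau^2\|\mathsf wV\|^2,
\]
so the negative term is absorbed. Finally $|\partial_\rho U-\partial_nU|\leq\theta|\nabla U|$ and $\theta\ell^{-1}E^{1/2}\leq\mathsf w$. This proves \eqref{carleman}.

\emph{Step 2.} The estimate extends to every $U\in H^1$ compactly supported in $\mathcal O$ which solves the equation with $\m=0$ and $f\in L^2$. Indeed, such a $U$ lies in the domain of the self-adjoint Neumann realization of $\cL$ on $\{t>0\}$. The heat kernel of this operator is the product of a Gaussian in $x$ and a Bessel heat kernel, which is smooth and even in $t$. Thus the heat semigroup approximates $U$ in the graph norm by smooth even functions. We multiply them by a fixed even cut-off equal to $1$ near the support of $U$, and apply Step 1.

\emph{Step 3.} Let $U$ be as in the statement. Let $\mathcal V$ be the closure in $H^1(D)$ of the functions compactly supported in $\mathcal O$. For a large constant $C_1$, let $W\in\mathcal V$ solve
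\[
\int(\nabla W\cdot\nabla Z+C_1\tau^2WZ)\,d\mu=\int UZ\,d\m\quad\text{for all }Z\in\mathcal V.
\]
Let $\chi$ be a product of cut-offs in $y$, $\rho/\ell$ and $t/\ell_1$, even in $t$ and compactly supported in $\mathcal O\cap\{t<\ell_1\}$, with $\chi=1$ on $\{|y|\leq2,\ \rho\geq\ell,\ t\leq\ell_1/2\}$. Then $|\nabla\chi|\leq C\tau$, $|\cL\chi|\leq C\tau^2$, and $U\,d\m=\chi U\,d\m$. Testing with $e^{2\phi}W$ and using \eqref{small}, we find
\[
\tau\|e^\phi[W]\|\leq C\tau\theta^7\|e^\phi[U]\|_{L^2(\{t<\ell_1\})}\leq C\theta^7\delta^{-6}\|\mathsf we^\phi[U]\|\leq C\e\|\mathsf we^\phi[U]\|.
\]
The function $U-\chi W$ solves the equation with $\m=0$ and right-hand side
\[
f+C_1\tau^2\chi W+2\nabla\chi\cdot\nabla W+W\cL\chi.
\]
By Step 2 and the bound $\mathsf w+\ell^{-1}\leq C\tau$, the left-hand side of \eqref{carleman} is at most $C\|e^\phi f\|+C\tau\|e^\phi[W]\|$. The last term is absorbed.
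\end{proof}

\subsection{Matching the two estimates}

\begin{proof}[Proof of Theorem \ref{t:three}]
We will fix $K$ and then $\e$, depending only on $n$ and $s$, and take $\theta_0:=\e^2$. Since $M(1)\leq M(e)$, the claim is trivial for bounded $\tau$. After rounding, we may thus assume that $\tau\in\N+\frac12$ and $\tau\geq\e^{-2}$. Put $\delta:=\e^{-1}\max\{\theta,1/\tau\}$ and $\ell:=1/(\delta\tau)$. Then \eqref{param} holds, and
\begin{equation}\label{cost}
1/\ell\leq\e^{-1}(1+\theta\tau).
\end{equation}
Let $\varphi:=\phi_0+Kg_*/\ell+\psi_2$, so that $\phi=\varphi+K\rho/\ell+E$. Since $|\nabla(\varphi-\phi_0)|\leq2K\e\delta^2\tau$, this weight is admissible in Proposition \ref{p:layer} when $2K\sqrt\e\leq1$. On $D\cap\{|y|\leq3\}$, both $\phi$ and $\varphi$ differ from $-\tau y$ by at most $C_2K/\ell$.

Let $\eta=\eta(y)$ be a cut-off equal to $1$ on $[-1,1-1/\tau]$ and supported in $[-1-1/\tau,1]$, with $|\nabla\eta|\leq C\tau$ and $|\cL\eta|\leq C\tau^2$. Let $\chi_1,\chi_2$ be smooth functions of $\rho/\ell$ such that
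\[
\chi_1=0\ \text{ for }\rho\leq\ell,\quad\chi_1=1\ \text{ for }\rho\geq2\ell,\qquad\chi_2=1\ \text{ for }\rho\leq3\ell,\quad\chi_2=0\ \text{ for }\rho\geq4\ell.
\]
We set $U:=\eta u$ and
\begin{gather*}
I_1:=\|e^\varphi\cD U\|_{L^2(D\cap\{\rho<2\ell\})},\qquad I_2:=\|e^\varphi\cD U\|_{L^2(\{3\ell<\rho<4\ell\})},\\
\mathcal R:=\tau^2e^{C_2K/\ell}\big(e^{-\tau}M(e)+e^\tau M(1/e)\big).
\end{gather*}
By \eqref{rho} and $\ell^{-1}=\delta\tau$, the commutators $f_i:=2\nabla\chi_i\cdot\nabla U+U\cL\chi_i$ satisfy $|f_i|\leq C\ell^{-1}\cD U$.

Proposition \ref{p:carleman} applies to $\chi_1U$, with $f=-f_1-\chi_1(2\nabla\eta\cdot\nabla u+u\cL\eta)$. We have $\phi\leq\varphi+2K+1$ on the support of $f_1$. On $\{3\ell<\rho<4\ell\}$ we have $\phi\geq\varphi+3K$ and $E\geq e^{-4}$. Multiplying \eqref{carleman} by $\ell$, we obtain
\begin{equation}\label{outer}
\ell^{1/2}\|e^\varphi[U]\|_{L^2(\{\rho>2\ell\})}+e^{3K}I_2\leq C_3(e^{2K}I_1+\mathcal R).
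\end{equation}
Next, for every test function $Z$,
\[
\int_D\nabla(\chi_2U)\cdot\nabla Z\,d\mu-\int\chi_2UZ\,d\m=\int_D\Big(\nabla\eta\cdot\big(u\nabla(\chi_2Z)-\chi_2Z\nabla u\big)-f_2Z\Big)\,d\mu.
\]
So Proposition \ref{p:layer} applies to $\chi_2U$ with $\Gamma=C(\tau\ell)^{-1}I_2+C\tau^{-1}\mathcal R$, and gives
\begin{equation}\label{inner}
I_1\leq C_3(I_2+\mathcal R).
\end{equation}
The constant $C_3$ does not depend on $K$ or $\e$. We fix $K\geq K_0$ with $e^K\geq2C_3^2$, and then fix $\e$. Inserting \eqref{inner} into \eqref{outer}, we bound both left-hand sides by $C\mathcal R$. Since $\ell^{1/2}\geq1/\tau$ and $\delta\geq1/\tau$, it follows that $\|e^\varphi[U]\|\leq C\tau\mathcal R$.

On $\{-1\leq y\leq0\}$ we have $U=u$ and $\varphi\geq-C_2K/\ell$. Hence $M(1)\leq CM(1/e)+C\tau e^{C_2K/\ell}\mathcal R$, and \eqref{cost} completes the proof.
\end{proof}

\section{Local asymptotics and strong unique continuation}

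We return to the setting of Theorem \ref{thm:1}. Constants may now depend on the data and on $v$.

\subsection{Finiteness of the vanishing order}
Define $M(r)$ by \eqref{M} with $u=v$. The function $M$ is nondecreasing. It is positive, because $v$ is analytic and nontrivial in the connected set $\mathcal C_\Omega$. For large $k$, let
\[
N_k:=\log\frac{M(e^{-k})}{M(e^{-k-1})}\geq0,\qquad\Theta_k:=\Theta(e^{-k}).
\]
By \eqref{Theta}, $\sum_k\Theta_k<\infty$.

\begin{lemma}\label{l:upper}
We have $N_k\leq Ck\log k$ for large $k$.
\end{lemma}

\begin{proof}
Let $r=e^{-k-1}$. Extend $g_r$ from $\{|x'|<4\}$ to $\R^{n-1}$ with Lipschitz constant $\theta(4r)$, and restrict $\m_r$ to $B_3$. By \eqref{form}, condition \eqref{small} holds with $\theta=\Theta_k$ for large $k$. Theorem \ref{t:three} applied to $v_r$ gives
\[
1\leq C_4\tau^3e^{C_4\Theta_k\tau}\big(e^{N_k-\tau}+e^{\tau-N_{k+1}}\big)\quad\text{for all }\tau\geq1.
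\]
Choose $\tau=(1-C_4\Theta_k)^{-1}(N_k+C_5\log(N_k+2))$, with $C_5$ so large that the first summand contributes at most $1/2$. Then
\[
N_{k+1}\leq(1+C\Theta_k)N_k+C\log(N_k+2).
\]
The product $\prod(1+C\Theta_k)$ converges. Hence $N_k^*:=\max_{k_0\leq j\leq k}N_j$ satisfies $N_k^*\leq Ck\log(N_k^*+2)$, which implies the claim.
\end{proof}

\begin{proposition}\label{p:finite}
There exists $m\in\N$ such that $r^{-m}\|w_r\|_{H^1(Q_1)}$ does not tend to $0$ as $r\to0^+$.
\end{proposition}

\begin{proof}
Suppose not. Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$, let $r$ be small, and let $\tau\in\N+\frac12$, $\tau\geq n+2$. By our assumption, $V:=e^{-\tau y}\chi w_r$ belongs to $H^1(\R\times\mathbb S)$. Let $\zeta\in H^1(\R\times\mathbb S)$ have compact support in $y$, and put $Z:=e^{-(\tau+b)y}\zeta$. By \eqref{flat},
\[
\int_QA_r\nabla(\chi w_r)\cdot\nabla Z\,d\mu=\int|z|^{-b}V\zeta\,d\tilde\m_r+\int_QA_r\nabla\chi\cdot(w_r\nabla Z-Z\nabla w_r)\,d\mu.
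\]
The substitution $z\mapsto\varrho z$ turns $|z|^{-b}d\tilde\m_r$ into $|z|^{-b}d\tilde\m_{\varrho r}$. Applying \eqref{form} on dyadic shells and summing, we bound the first term on the right by $Cr^\kappa\|[V]\|\|[\zeta]\|$. Therefore
\[
\Big|\int_Q\nabla(\chi w_r)\cdot\nabla Z\,d\mu\Big|\leq C\big(\Theta(r)\|[V]\|+2^\tau\|w_r\|_{H^1(Q_1)}\big)\|[\zeta]\|.
\]
By \eqref{cyl}, \eqref{gap} and Plancherel's theorem,
\[
\|[V]\|\leq C_6\tau\big(\Theta(r)\|[V]\|+2^\tau\|w_r\|_{H^1(Q_1)}\big).
\]
We take the largest $\tau\in\N+\frac12$ with $C_6\tau\Theta(r)\leq1/2$. Since $\|[V]\|\geq c\,4^\tau\|w_{r/4}\|_{H^1(Q_1)}$, we get
\[
\|w_{r/4}\|_{H^1(Q_1)}\leq C\tau2^{-\tau}\|w_r\|_{H^1(Q_1)}\leq Ce^{-c/\Theta(r)}\|w_r\|_{H^1(Q_1)}.
\]
For small $r$ we have $cM(r/2)\leq r^{1+b/2}\|w_r\|_{H^1(Q_1)}\leq CM(2r)$. Hence $M(r/8)\leq Ce^{-c/\Theta(r)}M(2r)$. With $2r=e^{-k}$, and since $16<e^3$, this gives
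\[
N_k+N_{k+1}+N_{k+2}\geq c/\Theta_k-C.
\]
Lemma \ref{l:upper} now implies $\Theta_k\geq c/(k\log k)$ for all large $k$. This contradicts $\sum_k\Theta_k<\infty$.
\end{proof}

\subsection{The blow-up analysis}
The remaining step is an asymptotic integration of Levinson type, see \cite{BL} for the finite-dimensional case.

\begin{proof}[Proof of Theorem \ref{thm:1}]
In this proof $\|\cdot\|$ is the norm of $H^1(Q_1)$. Let $W_k:=w_{2^{-k}}$ and $\epsilon_k:=\Theta(2^{-k})$, so that $\sum\epsilon_k<\infty$. Let $\Pi W$ denote the element of $\mathcal H$ with the same trace on $\mathbb S$ as $W$. Testing \eqref{flat} with $W_k-\Pi W_k$, and using \eqref{form} and the Poincar\'e inequality, we get
\begin{equation}\label{replace}
\|W_k-\Pi W_k\|\leq C\epsilon_k\|W_k\|.
\end{equation}
By Proposition \ref{p:finite} there is a smallest $m_0\in\N$ such that $2^{km_0}\|W_k\|\not\to0$. Put $P_k:=2^{km_0}\Pi W_k$ and $\mathcal JW:=2^{m_0}W(\cdot/2)$. By \eqref{replace}, for large $k$,
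\[
P_{k+1}=\mathcal JP_k+R_k,\qquad\|R_k\|\leq C\epsilon_k\|P_k\|.
\]
Following Lemma \ref{l:spec}, we denote by superscripts $-,0,+$ the components of degree less than, equal to, and greater than $m_0$. On these three subspaces we have, respectively, $\|\mathcal J^{-1}\|\leq1/2$, $\mathcal J=\mathrm{Id}$ and $\|\mathcal J\|\leq1/2$.

Moreover $\|P_k\|=o(2^k)$. This follows from minimality if $m_0\geq1$, and from $\|P_{k+1}\|\leq(1+C\epsilon_k)\|P_k\|$ if $m_0=0$. We may therefore solve for $P_k^-$ backwards from infinity, and for the other components forwards:
\begin{equation}\label{dich}
\|P_k^-\|\leq\sum_{j\geq k}2^{k-j}\|R_j\|,\qquad\|P_k^0+P_k^+\|\leq\|P_{k_0}\|+\sum_{k_0\leq j<k}\|R_j\|.
\end{equation}
Given $i\in\N$, let $d_k:=\max\{1,2^{k-i}\}$ and $S_i:=\sup_{k\geq k_0}\|P_k\|/d_k<\infty$. The sequence $d_k$ is nondecreasing and $2^{-k}d_k$ is nonincreasing. So \eqref{dich} gives
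\[
S_i\leq\|P_{k_0}\|+CS_i\sum_{j\geq k_0}\epsilon_j.
\]
For large $k_0$ we conclude that $S_i\leq2\|P_{k_0}\|$ for every $i$. Thus $(P_k)$ is bounded and $\sum\|R_k\|<\infty$.

It follows that $P_k^\pm\to0$ and that $P_k^0$ converges to some $P\in\mathcal P_{m_0}$. By \eqref{replace}, $2^{km_0}W_k\to P$, and $P\neq0$ by the choice of $m_0$. If $n=1$, then $P$ is even in both variables, so $m_0$ is even.

Since $w_{\sigma r}=w_r(\sigma\,\cdot)$ and $P$ is homogeneous, $\lambda^{-m_0}w_\lambda\to P$ in $H^1(Q_R)$ as $\lambda\to0^+$, for every $R>0$. By Lemma \ref{l:holder} and compactness, the convergence also holds in $C^{0,\gamma}(\overline{Q_R})$ for $\gamma<\gamma_0$. Finally, $v_\lambda=w_\lambda\circ\Psi_\lambda^{-1}$, the maps $\Psi_\lambda$ are uniformly bi-Lipschitz and preserve $\mu$, and $P\circ\Psi_\lambda^{-1}\to P$ in $W^{1,\infty}_{\rm loc}$. This proves \eqref{conv}.
\end{proof}

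\begin{remark}\label{r:local}
The proof is local. It uses only that $v$ is a weak solution near $z_0$ and does not vanish identically in any neighborhood of $z_0$.
\end{remark}

\begin{remark}\label{r:sharp}
The following examples, of classical type, show that \eqref{conv} fails for local solutions under weaker hypotheses. They do not exhibit infinite order vanishing, and we make no claim of sharpness for Corollary \ref{cor}.

(a) Let $\beta:[0,1]\to[0,\pi/4]$ be continuous and nondecreasing, with $\beta(0)=0$ and $\int_0^1\beta(r)r^{-1}dr=\infty$. Extend it as an odd function. On the upper half-plane define
\[
F(\zeta):=\frac1\pi\int_{-1}^1\frac{\beta(\xi)}{\xi-\zeta}\,d\xi,\qquad\Phi':=Ce^F,\quad\Phi(0)=0.
\]
As $|\operatorname{Im}F|\leq\pi/4$, the map $\Phi$ is conformal onto a Lipschitz epigraph, whose slope at $\Phi(\xi)$ is $\tan\beta(\xi)$ for $|\xi|<1$. By monotonicity of $\beta$, the function $\operatorname{Re}F$ is bounded below on $(-\frac12,\frac12)$. So if $C$ is large, $\theta(r)\leq\tan\beta(r)$ for small $r$. The harmonic function $u:=\operatorname{Re}\Phi^{-1}$ has zero Neumann data, and $u(0)=0$. As $\eta\to0^+$, the real number $F(i\eta)$ tends to $+\infty$ and is $o(\log(1/\eta))$. Hence $|\nabla u|\to0$ along the vertical axis, more slowly than any power of the distance to $0$. By interior gradient estimates, \eqref{conv} fails for $v(x,t)=u(x)$. Adding variables gives examples for all $n\geq2$.

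(b) Let $n>2s$. Let $u$ be positive, radial, smooth away from $0$, rapidly decreasing with its derivatives, and equal to $1/\log(1/|x|)$ near $0$. Then $u\in H^s(\R^n)$, and $|(-\Delta)^su|\leq C|x|^{-2s}\log^{-2}(1/|x|)$ near $0$. Thus $u^{-1}(-\Delta)^su\in L^{n/(2s)}_{\rm loc}$. The Caffarelli--Silvestre extension \cite{CS} of $u$ solves \eqref{problem} for $\Omega=\{x_n>0\}$, with $\alpha=0$ and $h\in L^{n/(2s)}_{\rm loc}$. It violates \eqref{conv}.

(c) Let $n\geq3$. Example (b) with $s=1/2$ in dimension $n-1$ gives a harmonic function on $\{x_n>0\}$ with Robin coefficient $\alpha\in L^{n-1}_{\rm loc}$. As a $t$-independent solution with $h=0$, it violates \eqref{conv}.
\end{remark}

\section{Application to spectral fractional Laplacians and to harmonic functions}\label{s:frac}

\subsection{The extension problem}
Let $\Omega$ be bounded, and assume that the form $\int_\Omega|\nabla u|^2dx+\int_{\partial\Omega}\alpha u^2dS$ is nonnegative on $H^1(\Omega)$. The trace operator from $H^1(\Omega)$ to $L^{2q/(q-1)}(\partial\Omega)$ is compact. Hence adding $\|u\|^2_{L^2(\Omega)}$ to the form gives the square of an equivalent norm on $H^1(\Omega)$. Let $\{\phi_k\}$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_k\geq0$, and write $u_k:=\int_\Omega u\phi_k\,dx$. By interpolation,
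\[
H^s(\Omega)=\Big\{u\in L^2(\Omega):\sum_k\lambda_k^su_k^2<\infty\Big\}.
\]
The operator $(-\Delta_{R,\alpha})^s$ multiplies the $k$-th coefficient by $\lambda_k^s$. Accordingly, $u\in H^s(\Omega)$ is a weak solution to \eqref{nonloc} if
\begin{equation}\label{weaknonloc}
\sum_k\lambda_k^su_k\psi_k=\int_\Omega hu\psi\,dx\quad\text{for all }\psi\in H^s(\Omega).
\end{equation}

We recall the extension of \cite{CS,ST}, used in the same way in \cite[Section 5]{DFV}. Let $\mathsf k(t):=2^{1-s}t^sK_s(t)/\Gamma(s)$, where $K_s$ is the modified Bessel function, and let $\mathsf k_k(t):=\mathsf k(\sqrt{\lambda_k}\,t)$. Then $0<\mathsf k\leq\mathsf k(0)=1$. There is $c_s>0$ such that
\[
\int_0^\infty t^a(\mathsf k_k'\zeta'+\lambda_k\mathsf k_k\zeta)\,dt=c_s\lambda_k^s\zeta(0)
\]
for $\zeta\in H^1((0,\infty),t^adt)$ and for $\zeta=\mathsf k_k$. It follows that
\begin{equation}\label{ext}
v(x,t):=\sum_ku_k\mathsf k_k(t)\phi_k(x)
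\end{equation}
belongs to $H^1(\mathcal C_\Omega,t^adz)$ and has trace $u$. Expanding test functions in the basis $\{\phi_k\}$, we see that \eqref{weaknonloc} implies \eqref{weak} with $c_sh$ in place of $h$.

\subsection{Boundary asymptotics and unique continuation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We apply Theorem \ref{thm:1} to \eqref{ext} and set $\tilde P:=P(\cdot,0)$. The convergence follows by taking traces in \eqref{conv}, used with a larger radius. The trace constants are uniform in $\lambda$ because the maps $\Psi_\lambda$ are uniformly bi-Lipschitz. To see that $\tilde P\neq0$, write $P=\sum_jt^{2j}p_j(x)$. The equation $\cL P=0$ reads
\[
(2j+2)(2j+1+a)\,p_{j+1}=-\Delta p_j.
\]
So $p_0=\tilde P=0$ would force $P=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Statements (i) and (ii) follow from Theorems \ref{thm:1} and \ref{thm:2}, because the limit polynomials are nonzero.

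For (iii), let $x_0\in\Gamma_0$ be a Dini point. The function $v(x,t):=u(x)$ solves \eqref{problem} near $(x_0,0)$ with $h=0$, and by analyticity it does not vanish on any open set. By Remark \ref{r:local},
\[
u(x)=P(x-x_0)+o(|x-x_0|^{m_0})\quad\text{in }\overline\Omega,
\]
where $P$ is a nonzero homogeneous harmonic polynomial, even in $x_n$. In particular, the vanishing order is finite. Since $\partial_nP=0$ on $\{x_n=0\}$, the restriction of $P$ to this hyperplane is not identically zero. Hence, near $x_0$, the function $u$ has no zeros on the part of $\partial\Omega$ lying over some open cone in $\R^{n-1}\setminus\{0\}$. So no Dini point of $\Gamma_0$ is a density point of $\{u=0\}\cap\Gamma_0$. The Lebesgue density theorem concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} V. Adolfsson and L. Escauriaza, \emph{$C^{1,\alpha}$ domains and unique continuation at the boundary}, Comm. Pure Appl. Math. 50 (1997), 935--969.

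\bibitem{BL} Z. Benzaid and D. A. Lutz, \emph{Asymptotic representation of solutions of perturbed systems of linear difference equations}, Stud. Appl. Math. 77 (1987), 195--221.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{CZZ} Y. Cai, J. Zhu and J. Zhuge, \emph{Quantitative unique continuation for Neumann problem in planar $C^{1,\alpha}$ domains}, arXiv:2512.07297.

\bibitem{DFS} A. De Luca, V. Felli and G. Siclari, \emph{Strong unique continuation from the boundary for the spectral fractional Laplacian}, ESAIM Control Optim. Calc. Var. 29 (2023).

\bibitem{DFV} A. De Luca, V. Felli and S. Vita, \emph{Edge asymptotics for weighted Robin equations on cylinders with applications to spectral fractional Laplacians}, arXiv:2607.29547.

\bibitem{FKS} E. Fabes, C. Kenig and R. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982), 77--116.

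\bibitem{FF} M. M. Fall and V. Felli, \emph{Unique continuation property and local asymptotics of solutions to fractional elliptic equations}, Comm. Partial Differential Equations 39 (2014), 354--397.

\bibitem{JK} D. Jerison and C. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. 121 (1985), 463--494.

\bibitem{KZ} C. Kenig and Z. Zhao, \emph{Expansion of harmonic functions near the boundary of Dini domains}, Rev. Mat. Iberoam. 38 (2022).

\bibitem{KT} H. Koch and D. Tataru, \emph{Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math. 54 (2001), 339--360.

\bibitem{KN} I. Kukavica and K. Nystr\"om, \emph{Unique continuation on the boundary for Dini domains}, Proc. Amer. Math. Soc. 126 (1998), 441--446.

\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Stabilisation de l'\'equation des ondes par le bord}, Duke Math. J. 86 (1997), 465--491.

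\bibitem{Li} Z. Li, \emph{Unique continuation for Robin problems with non-smooth potentials}, arXiv:2304.04342.

\bibitem{LW} Z. Li and W. Wang, \emph{Quantitative unique continuation for Robin boundary value problems on $C^{1,1}$ domains}, arXiv:2111.01766.

\bibitem{Pr} H. Prasad, \emph{Strong unique continuation for fractional Schr\"odinger operators}, arXiv:2608.30232.

\bibitem{Ru} A. R\"uland, \emph{Unique continuation for fractional Schr\"odinger equations with rough potentials}, Comm. Partial Differential Equations 40 (2015), 77--114.

\bibitem{ST} P. R. Stinga and J. L. Torrea, \emph{Extension problem and Harnack's inequality for some fractional operators}, Comm. Partial Differential Equations 35 (2010), 2092--2122.

\end{thebibliography}

\end{document}
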